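\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\R{{\mathbb R}}
\def\E{{\mathbb E\,}}
\def\P{{\mathbb P}}
\def\GG{{\mathcal G}}
\def\ed#1{{\mathbf 1}_{\{#1\}}}
\def\eps{\varepsilon}
\def\vro{\varrho}
\def\tpf{{\bar F_R}}
\def\be#1\ee{\begin{equation}#1\end{equation}}

\title{Large Deviations of Telecom Processes:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short common proof of the four theorems of Lifshits and Nikitin on
moderate, intermediate and ultralarge deviations of the Poisson Telecom process.
All four follow from Taylor's formula for the exponential function, applied to
the characteristic function of the process.
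\end{abstract}

{\bf AMS Subject Classification:}\ Primary: 60F10. Secondary: 60E07, 60E10, 60G57.

{\bf Keywords:}\ large deviations, Telecom process, Poisson integral,
characteristic function, big jumps.

\section{Introduction: Telecom processes}

\subsection{A service system and its limit}

In the infinite source Poisson model of teletraffic, sessions arrive at the
points of a Poisson process. A session $(s,u,r)$ opens at time $s$ and holds
$r$ units of a resource until time $s+u$. Its contribution to the workload
accumulated during $[0,t]$ is therefore $r\,\ell_t(s,u)$, where
\[
   \ell_t(s,u):=\big|[s,s+u]\cap[0,t]\big|.
\]
Kaj and Taqqu \cite{KT} described the scaling limits of this workload; see
also \cite[Chapter 3]{Lif}. Suppose that the durations have a power tail of
index $\gamma\in(1,2)$, that the resource requirement $R$ has a lighter tail,
and that the arrival intensity grows at the critical rate. Then the limit is
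the \emph{Poisson Telecom process}
\be \label{def}
   Y_{Q,\gamma}(t):=\int_{\R\times\R_+\times\R_+} r\,\ell_t(s,u)\,
   \bar N_{Q,\gamma}(ds,du,dr).
\ee
Here $Q>0$, $F_R$ is the law of $R$, and $\bar N_{Q,\gamma}$ is a centered
Poisson random measure with intensity $Q\,u^{-\gamma-1}\,ds\,du\,F_R(dr)$.
Properties of this process are studied in \cite{CT,Gai}.

We take \eqref{def} as the starting point. Throughout, $1<\gamma<2$,
$R>0$ almost surely, and $\E(R^\gamma)<\infty$.

\subsection{Earlier work and the idea of the proof}

The typical size of $Y_{Q,\gamma}(t)$ for large $t$ is $t^{1/\gamma}$.
Lifshits and Nikitin \cite{LN} found the exact asymptotics of
$\P(Y_{Q,\gamma}(t)\ge\vro)$ in three zones of levels $\vro\gg t^{1/\gamma}$,
and returned to the highest zone in \cite{LN2}. In each case treated in
\cite{LN}, the level is reached by the smallest possible number of sessions.
For sums of truncated heavy-tailed variables this phenomenon is studied in
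\cite{Cha,KM}.

The proof in \cite{LN} cuts the Poisson integral into small jumps, large jumps
and a centering term. It controls the small jumps by a variance bound and by
an optimized exponential Chebyshev inequality, conditions on the number of
large jumps, and derives upper and lower bounds separately.

We need none of these steps. The characteristic function of
$Y_{Q,\gamma}(t)/\vro$ is $e^{\psi}$, and $\psi$ is small whenever
$\vro\gg t^{1/\gamma}$. We expand $e^\psi$ in powers of $\psi$ and test the
expansion against a fixed smooth approximation of the indicator of
$[1,\infty)$. The $j$-th term involves $j$ sessions and vanishes where their
total contribution is too small. This identifies the leading term in every zone.

The expansion itself is not new. It is the iterated Dynkin formula for a
L\'evy process, for which a Fourier proof goes back to Houdr\'e, P\'erez-Abreu
and Surgailis \cite{HPS}. The closest work in method is that of
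Figueroa-L\'opez and Houdr\'e \cite{FH}, who combine this formula with
truncation or with mollification to expand the tails of a fixed L\'evy process
with a smooth L\'evy density at small times. Powers of the cumulant function
serve a similar purpose in \cite{BH}. Also, after the rescaling of
Section~\ref{ss:prelim}, Theorem~\ref{t:int1} below is a case of the classical
first order small time limit \cite[Corollary 8.9]{Sato}. Our contribution is
to observe that the expansion alone, with a remainder uniform in the L\'evy
measure, gives all four theorems, with no truncation and no smoothness of
that measure.

We prove the expansion in full and use no result of the papers just mentioned.
Apart from Fourier inversion and the formula for the characteristic function
of a Poisson integral, the only outside tool is Karamata's theorem, which is
needed for the last zone.

\section{Main results}

The four statements below are Theorems 3, 4, 7 and 10 in the arXiv version of
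\cite{LN}, with the same hypotheses and constants. Unless stated otherwise,
limits are taken as $t\to\infty$.

\subsection{Moderate large deviations}

\begin{thm} \label{t:mod}
If $t^{1/\gamma}\ll\vro=\vro(t)\ll t$, then
\[
   \P(Y_{Q,\gamma}(t)\ge\vro)\sim\frac{Q\,\E(R^\gamma)}{\gamma}\ t\,\vro^{-\gamma}.
\]
\end{thm}

\subsection{Intermediate large deviations}

Let $R_1,R_2,\dots$ be independent copies of $R$, and let $\nu$ be the measure
on $(0,1]$ given by
\be \label{nu}
   \nu[x,1]=\frac{x^{-\gamma}}{\gamma}
   +\frac{2-\gamma}{\gamma(\gamma-1)}\,x^{1-\gamma},\qquad 0<x\le1.
\ee
Its only atom is $\nu\{1\}=\frac1{\gamma(\gamma-1)}$. For $\kappa>0$ put
\be \label{Dn}
   D_I^{(n)}(\kappa):=\frac1{n!}\int_{(0,1]^n}
   \P(s_1R_1+\dots+s_nR_n\ge\kappa)\,\nu(ds_1)\cdots\nu(ds_n).
\ee
For $n=1$, Fubini's theorem and \eqref{nu} give
\be \label{D1}
   D_I^{(1)}(\kappa)=\frac{\kappa^{-\gamma}}{\gamma}\,\E(R^\gamma\ed{R\ge\kappa})
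   +\frac{(2-\gamma)\kappa^{1-\gamma}}{\gamma(\gamma-1)}\,
   \E(R^{\gamma-1}\ed{R\ge\kappa}).
\ee

\begin{thm} \label{t:int1}
If $\kappa>0$, $\P(R\ge\kappa)>0$ and $\P(R=\kappa)=0$, then
\[
   \P(Y_{Q,\gamma}(t)\ge\kappa t)\sim Q\,D_I^{(1)}(\kappa)\,t^{-(\gamma-1)}.
\]
\end{thm}

For bounded $R$, several sessions may be needed to reach the level $\kappa t$.

\begin{thm} \label{t:intn}
Suppose that $\kappa>0$, an integer $n\ge1$ and $\zeta\in(0,1)$ satisfy
\[
   \P\Big(R\ge\frac\kappa n\Big)>0,\qquad
   \P\Big(R\ge\frac\kappa{n-\zeta}\Big)=0,\qquad
   \P(R_1+\dots+R_n=\kappa)=0.
\]
Then $0<D_I^{(n)}(\kappa)<\infty$ and
\[
   \P(Y_{Q,\gamma}(t)\ge\kappa t)\sim Q^n\,D_I^{(n)}(\kappa)\,t^{-(\gamma-1)n}.
\]
\end{thm}

\subsection{Ultralarge deviations}

\begin{thm} \label{t:ultra}
Suppose that $\tpf(y):=\P(R\ge y)$ varies regularly at infinity with index
$-m$, where $m>\gamma$. If $\vro=\vro(t)\gg t$, then
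\[
   \P(Y_{Q,\gamma}(t)\ge\vro)\sim Q\,D\,t^{-(\gamma-1)}\,\tpf(\vro/t),
\]
where
\[
   D:=\frac{m(m-1)}{\gamma(\gamma-1)(m-\gamma+1)(m-\gamma)}.
\]
\end{thm}

\subsection{Concluding remark}

The proofs show that the four theorems are cases of the single formula
\[
   \P(Y_{Q,\gamma}(t)\ge\vro)\sim
   \big(Q\,t^{1-\gamma}\big)^n\,D_I^{(n)}(\vro/t),
\]
where $n$ is the number of sessions required. Our remainder is a power of
$t\vro^{-\gamma}$, so the method does not reach ultralarge deviations for
light-tailed $R$. That case is also left aside in \cite{LN}.

\section{Proofs}

\subsection{Preliminaries} \label{ss:prelim}

We first compute the L\'evy measure; the calculation is that of \cite{LN},
reduced to $t=1$ by scaling. For $0<x\le1$, the inequality $\ell_1(s,u)\ge x$
means that $u\ge x$ and $x-u\le s\le1-x$. The integral
$\int_x^\infty(1-2x+u)u^{-\gamma-1}du$ equals the right hand side of
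\eqref{nu}. Hence $\nu$ is the image of $u^{-\gamma-1}ds\,du$ under $\ell_1$,
restricted to $(0,1]$. Put
\[
   X_t:=\frac{Y_{Q,\gamma}(t)}{\vro},\qquad z:=\frac\vro t,\qquad
   \tau:=Q\,t^{1-\gamma},\qquad \eps:=\tau z^{-\gamma}=Q\,t\,\vro^{-\gamma}.
\]
In all four theorems $\tau\to0$ and $\eps\to0$, and the quantity of interest
is $\P(X_t\ge1)$.

Since $\ell_t(ts,tu)=t\,\ell_1(s,u)$, the change of variables
$(s,u)\mapsto(ts,tu)$ in \eqref{def} shows that $X_t$ is a centered Poisson
integral whose L\'evy measure $\Lambda_t$ is the image of $\tau\,\nu\otimes F_R$
under $(s,r)\mapsto sr/z$. Writing $H:=D_I^{(1)}$, we thus have
\be \label{tail}
   \Lambda_t[x,\infty)=\tau H(xz),\qquad x>0.
\ee
By \eqref{D1},
\[
   y^\gamma H(y)=\E\Big[R^\gamma\Big(\frac1\gamma
   +\frac{2-\gamma}{\gamma(\gamma-1)}\,\frac yR\Big)\ed{R\ge y}\Big].
\]
The expression under the expectation is at most $R^\gamma/(\gamma(\gamma-1))$.
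This bound and dominated convergence give
\be \label{H}
   y^\gamma H(y)\le c:=\frac{\E(R^\gamma)}{\gamma(\gamma-1)},\qquad
   \lim_{y\to0}y^\gamma H(y)=\frac{\E(R^\gamma)}\gamma .
\ee
In particular $\Lambda_t[x,\infty)\le c\,\eps\,x^{-\gamma}$. With
$w(v):=\min(v,v^2)$ and $1<\gamma<2$, it follows that
\be \label{A}
   \int w\,d\Lambda_t=\int_0^\infty w'(x)\,\Lambda_t[x,\infty)\,dx
   \le c\,\eps\Big(\frac2{2-\gamma}+\frac1{\gamma-1}\Big)=O(\eps).
\ee

\subsection{An expansion}

For $a\in[0,1)$, let $\GG_a$ be the class of $C^\infty$ functions
$g:\R\to[0,1]$ equal to $0$ on $(-\infty,a]$ and to $1$ on $[2,\infty)$.
For $v,v_1,v_2,\ldots>0$ define
\[
   \Delta_vg(y):=g(y+v)-g(y)-vg'(y),\qquad
   g_j(v_1,\dots,v_j):=(\Delta_{v_1}\cdots\Delta_{v_j}g)(0).
\]
Multiply out the operators in $g_j$. One term is $g(v_1+\dots+v_j)$. Every
other term is a multiple of $g$, or of a derivative of $g$, evaluated at a sum
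of fewer than $j$ of the $v_k$ (possibly the empty sum $0$). Therefore, for
$g\in\GG_a$,
\be \label{support}
   g_j(v_1,\dots,v_j)=g(v_1+\dots+v_j)\quad
   \mbox{if all sums of $j-1$ of the $v_k$ are $\le a$.}
\ee
In particular, $g_1=g$, and $g_j=0$ whenever $v_1+\dots+v_j\le a$.

\begin{lem} \label{l:exp}
For every $g\in\GG_a$ there are finite constants $C_1,C_2,\dots$ such that
\be \label{gj}
   |g_j(v_1,\dots,v_j)|\le C_j\,w(v_1)\cdots w(v_j),\qquad j\ge1,
\ee
and the following holds. If $X$ is a centered Poisson integral with a L\'evy
measure $\Lambda$ on $(0,\infty)$, and $A:=\int w\,d\Lambda<\infty$, then
\be \label{exp}
   \Big|\E g(X)-\sum_{j=1}^n\frac1{j!}\int g_j\,d\Lambda^{\otimes j}\Big|
   \le C_{n+1}\,A^{n+1},\qquad n\ge1.
\ee
\end{lem}

\begin{proof}
Since $g'$ is smooth and compactly supported,
$g'(y)=\int_\R e^{i\xi y}\varphi(\xi)\,d\xi$ with a rapidly decreasing function
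$\varphi$. Integrating from $0$ to $y$ gives
\be \label{fourier}
   g(y)=\int_\R(e^{i\xi y}-1)\,\frac{\varphi(\xi)}{i\xi}\,d\xi .
\ee
The operator $\Delta_v$ annihilates constants and multiplies the function
$y\mapsto e^{i\xi y}$ by $K(\xi v)$, where $K(x):=e^{ix}-1-ix$. Hence
\be \label{gjfourier}
   g_j(v_1,\dots,v_j)=\int_\R K(\xi v_1)\cdots K(\xi v_j)\,
   \frac{\varphi(\xi)}{i\xi}\,d\xi .
\ee
From $|K(x)|\le\min(2|x|,x^2/2)$ we get $|K(\xi v)|\le2(|\xi|+\xi^2)\,w(v)$.
This proves \eqref{gj} with
\[
   C_j:=\int_\R 2^j(|\xi|+\xi^2)^j\,\frac{|\varphi(\xi)|}{|\xi|}\,d\xi<\infty.
\]

The variable $X$ is integrable, and $\E e^{i\xi X}=e^{\psi(\xi)}$ with
$\psi(\xi):=\int K(\xi v)\,\Lambda(dv)$. By Fubini's theorem, \eqref{fourier}
and \eqref{gjfourier} yield
\[
   \E g(X)=\int_\R\big(e^{\psi(\xi)}-1\big)\frac{\varphi(\xi)}{i\xi}\,d\xi,
   \qquad
   \int g_j\,d\Lambda^{\otimes j}
   =\int_\R\psi(\xi)^j\,\frac{\varphi(\xi)}{i\xi}\,d\xi .
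\]
Since ${\rm Re}\,\psi\le0$, Taylor's formula gives
\[
   \Big|e^{\psi(\xi)}-1-\sum_{j=1}^n\frac{\psi(\xi)^j}{j!}\Big|
   \le|\psi(\xi)|^{n+1}\le\big(2(|\xi|+\xi^2)A\big)^{n+1}.
\]
Integrating against $|\varphi(\xi)|\,d\xi/|\xi|$, we obtain \eqref{exp}.
\end{proof}

By \eqref{A} and \eqref{exp}, for every fixed $g\in\GG_a$ and $n\ge1$,
\be \label{main}
   \E g(X_t)=\sum_{j=1}^n\frac1{j!}\int g_j\,d\Lambda_t^{\otimes j}
   +O(\eps^{n+1}).
\ee
The usual sandwich argument takes us back from smooth functions to
probabilities.

\begin{lem} \label{l:sand}
Let $a\in[0,1)$ and $p=p(t)>0$, and let $\Gamma_t$ be measures on $(0,\infty)$.
Suppose that
\begin{enumerate}
\item[\rm(i)] $\E g(X_t)=\int g\,d\Gamma_t+o(p)$ for every $g\in\GG_a$;
\item[\rm(ii)] $\Gamma_t[x,\infty)/p\to G(x)<\infty$ for every $x>a$, and $G$
is continuous at $1$.
\end{enumerate}
Then $\P(X_t\ge1)/p\to G(1)$.
\end{lem}

\begin{proof}
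For $0<\delta<1-a$ choose $g_-,g_+\in\GG_a$ with
\[
   {\mathbf 1}_{[1+\delta,\infty)}\le g_-\le{\mathbf 1}_{[1,\infty)}
   \le g_+\le{\mathbf 1}_{[1-\delta,\infty)}.
\]
By (i) and (ii), all limit points of $\P(X_t\ge1)/p$ lie between $G(1+\delta)$
and $G(1-\delta)$. Let $\delta\to0$.
\end{proof}

It remains to check (i) and (ii) in each zone.

\subsection{Proof of Theorem \ref{t:mod}}

Take $a=0$, $\Gamma_t=\Lambda_t$ and $p=\eps$. Condition (i) is \eqref{main}
with $n=1$. Since $z\to0$, \eqref{tail} and \eqref{H} give (ii) with
$G(x)=x^{-\gamma}\,\E(R^\gamma)/\gamma$. \hfill$\square$

\subsection{Proof of Theorems \ref{t:int1} and \ref{t:intn}}

Here $z=\kappa$ and $\eps=\kappa^{-\gamma}\tau$. For Theorem~\ref{t:int1} take
$n=1$ and $a=0$. For Theorem~\ref{t:intn} take $a=\frac{n-1}{n-\zeta}<1$, and
note that $\Lambda_t$ is concentrated on $(0,\frac1{n-\zeta}]$. In both cases,
a sum of at most $n-1$ jumps does not exceed $a$. By \eqref{support}, almost
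everywhere $g_j=0$ for $j<n$ and $g_n=g(v_1+\dots+v_n)$. Thus \eqref{main}
gives (i) with
\[
   \Gamma_t=\frac{\Lambda_t^{*n}}{n!},\qquad p=\tau^n,
\]
where $*$ denotes convolution.

By the description of $\Lambda_t$ and \eqref{Dn}, the ratio
$\Gamma_t[x,\infty)/p$ equals $G(x):=D_I^{(n)}(\kappa x)$ for all $t$. If $n$
jumps add up to at least $x>a$, then each of them is at least $x-a$. So
$\Gamma_t[x,\infty)\le(\Lambda_t[x-a,\infty))^n$, and $G(x)$ is finite. The jump
of $G$ at $1$ is
\[
   \frac1{n!}\,(\nu\otimes F_R)^{\otimes n}\{s_1r_1+\dots+s_nr_n=\kappa\}.
\]
The part of this set where some $s_k<1$ is null, because the other variables
determine $s_k$ and $\nu$ has no atoms in $(0,1)$. The rest has measure
$\nu\{1\}^n\,\P(R_1+\dots+R_n=\kappa)=0$. This proves (ii). Finally,
$G(1)\ge\nu\{1\}^n\,\P(R\ge\kappa/n)^n/n!>0$. \hfill$\square$

\subsection{Proof of Theorem \ref{t:ultra}}

Karamata's theorem \cite[Proposition 1.5.10]{BGT} states that a function $f$
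regularly varying with index $-\beta<-1$ satisfies
$\int_y^\infty f(r)\,dr\sim yf(y)/(\beta-1)$ as $y\to\infty$. For $0<q<m$ it
gives
\[
   \E(R^q\ed{R\ge y})=y^q\tpf(y)+q\int_y^\infty r^{q-1}\tpf(r)\,dr
   \sim\frac m{m-q}\,y^q\tpf(y).
\]
Substituting $q=\gamma$ and $q=\gamma-1$ in \eqref{D1}, we find, as
$y\to\infty$,
\be \label{Hinf}
   H(y)\sim\Big(\frac m{\gamma(m-\gamma)}
   +\frac{(2-\gamma)m}{\gamma(\gamma-1)(m-\gamma+1)}\Big)\tpf(y)=D\,\tpf(y).
\ee
So $H$ is regularly varying with index $-m$. Take $a=1/2$,
$\Gamma_t=\Lambda_t$ and $p=\tau H(z)$. Since $z\to\infty$, \eqref{tail} gives
(ii) with $G(x)=x^{-m}$.

To check (i), use \eqref{main} with a fixed $n$ such that $(n+1)\gamma>m$. The
term $j=1$ is $\int g\,d\Lambda_t$. The remainder is $o(p)$, because
\[
   \frac{\eps^{n+1}}p=\frac{\tau^n}{z^{(n+1)\gamma}H(z)}\to0.
\]
For $2\le j\le n$, \eqref{support} shows that $g_j$ vanishes unless some $v_k$
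is at least $h:=\frac1{2n}$. By Karamata's theorem,
\[
   \int_{[h,\infty)}w\,d\Lambda_t\le\int_{[h,\infty)}v\,\Lambda_t(dv)
   =\tau\Big(hH(hz)+\frac1z\int_{hz}^\infty H(y)\,dy\Big)=O(p).
\]
Hence, by \eqref{gj} and \eqref{A},
\[
   \int|g_j|\,d\Lambda_t^{\otimes j}
   \le jC_j\Big(\int w\,d\Lambda_t\Big)^{j-1}\int_{[h,\infty)}w\,d\Lambda_t
   =O(\eps^{j-1}p)=o(p).
\]
This proves (i). Lemma~\ref{l:sand} and \eqref{Hinf} now give
$\P(X_t\ge1)\sim\tau H(z)\sim\tau D\,\tpf(z)$. \hfill$\square$

\end{document}
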